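\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}

\DeclareMathOperator{\NAE}{NAE}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\Csp}{CSP}
\DeclareMathOperator{\Phylo}{Phylo}
\DeclareMathOperator{\yca}{yca}
\DeclareMathOperator{\tx}{tx}
\newcommand{\mL}{\mathbb{L}}
\newcommand{\pp}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{A Short Proof of the Dichotomy for\\ Phylogeny Constraint Satisfaction Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bodirsky, Jonsson, and Pham proved that a constraint satisfaction problem whose relations are definable from the rooted triple relation is in P or NP-complete, and they described the border algebraically. We give a short and elementary proof of both results. It needs no Ramsey theory, no canonical functions, and no explicit construction of a polymorphism. It also does not rely on the classification of the reducts of the homogeneous binary branching C-relation, which we replace by a pigeonhole argument. The central observation is a Helly-type property: unless the template is hard, the splits of a tree can be satisfied simultaneously as soon as each of them can be satisfied on its own.
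\end{abstract}

\section{Introduction}

In a phylogeny problem we receive constraints on the relative position of some species, and we have to decide whether one evolutionary tree meets all of them. The basic constraint is the rooted triple $xy|z$, which says that $x$ and $y$ are more closely related to each other than to $z$. Aho, Sagiv, Szymanski, and Ullman~\cite{ASSU} decide the consistency of rooted triples in polynomial time. For quartets (Steel~\cite{Steel}) and for forbidden triples (Bryant~\cite{Bryant}) the problem is NP-complete. Bodirsky \& Mueller~\cite{BM} classified the problems given by disjunctions of triples.

Bodirsky, Jonsson, and Pham~\cite{BJP} settled the general case, in which a constraint may be any Boolean combination of triples and equalities. Such a problem is in P if the model-complete core of its template has a binary polymorphism that is symmetric modulo endomorphisms. Otherwise the core interprets Not-All-Equal 3SAT, and the problem is NP-complete. Their proof starts from a classification of endomorphism monoids, which is the main result of a separate article~\cite{BJP-reducts} and rests on a Ramsey theorem for trees. Ramsey theory is then used again to show that the relations of the remaining templates are `separated' and `free'. This yields a syntactic normal form, and finally an operation $\tx$ is constructed that preserves the normal form. Later work, such as that of Brunar, Pinsker, and Sch\"obi~\cite{BPS}, builds on this classification. Mottet \& Pinsker~\cite{MP-smooth} have shortened the related classification of temporal problems, but we know of no second proof for phylogeny problems.

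We reprove the complexity dichotomy and the algebraic dichotomy in full. Three arguments do the work.
\begin{enumerate}
\item An injective endomorphism that destroys a quartet induces a $2$-colouring of the leaves. The pigeonhole principle for this colouring shows that every tree can be mapped to every caterpillar (Lemma~\ref{lem:caterpillar}). With a short rerooting argument, this gives all that is needed from~\cite{BJP-reducts}.
\item Every polymorphism of the triple relation induces a Boolean function. If these functions are all essentially unary, the template is hard. If not, two splits can be combined by a single application of a binary polymorphism (Lemma~\ref{lem:two}), and the Helly-type property follows by induction. This takes the place of canonical functions, separation, freeness, and the normal form.
\item The number of available splits of a set is odd, so an involution fixes one of them. This produces the symmetric polymorphism (Proposition~\ref{prop:symmetric}) and takes the place of $\tx$.
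\end{enumerate}
We use textbook facts about trees and homogeneous structures, and the general theorems on $\omega$-categorical structures stated in Section~\ref{sect:algebraic}. We use no result of~\cite{BJP} or~\cite{BJP-reducts}, but we do keep several of their ideas. The four types of templates come from~\cite{BJP-reducts}. Split vectors, their affine structure, and the polymorphism that adds them come from~\cite{BJP}. Our algorithm is a variant of the one in~\cite{BJP}, which in turn extends~\cite{ASSU,BM}. Smaller debts are recorded where they occur.

Sections~\ref{sect:phylo} and~\ref{sect:algebraic} contain the definitions and state the dichotomy. Section~\ref{sect:toolbox} reduces the task to templates that define the triple relation or the quartet relation, and Section~\ref{sect:rooted} analyses those. Section~\ref{sect:tame} presents the algorithm and the symmetric polymorphism. The pieces are assembled in Section~\ref{sect:main}.

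\section{Phylogeny Problems}\label{sect:phylo}

We first fix notation for trees, then define the problems, and then describe the infinite structure over which they become constraint satisfaction problems.

\subsection{Rooted trees}

Trees are finite, rooted, and binary. A vertex counts as lying both above and below itself, and $\yca(X)$ is the lowest vertex above all members of a set $X$ of leaves. For non-empty sets of leaves we write $X|Y$ if $\yca(X)$ and $\yca(Y)$ are incomparable. We omit braces, as in $x|yz$. Note that $X|Y$ holds if and only if $xx'|y$ and $x|yy'$ for all $x,x'\in X$ and $y,y'\in Y$. We need three relations on leaves:
\begin{align*}
C(x,y,z) &\;\Leftrightarrow\; x|yz, \\
N(x,y,z) &\;\Leftrightarrow\; xy|z \,\vee\, x|yz,\\
Q(x,y,u,v) &\;\Leftrightarrow\; (xy|u\wedge xy|v)\,\vee\,(x|uv\wedge y|uv).
\end{align*}
The leaves of a tree together with $C$ form its \emph{leaf structure}, which determines the tree. The \emph{quartet} $Q(x,y,u,v)$, also written $xy{:}uv$, says that the path from $x$ to $y$ and the path from $u$ to $v$ are disjoint. Two trees on the same leaves have the same quartets if and only if they agree as unrooted trees~\cite{SempleSteel}.

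Three distinct leaves satisfy exactly one of the three possible triples, and four distinct leaves satisfy exactly one of the three possible quartets. On tuples with a repeated entry, $C$ and $Q$ depend only on which entries are equal. Hence an injective map that preserves $C$ also preserves its complement, and the same is true for $Q$.

A \emph{caterpillar} is a tuple $(x_1,\dots,x_n)$ with $x_1\dots x_{i-1}|x_i$ for all $i\ge2$, or a set that can be enumerated in this way. Subsets of caterpillars are caterpillars. Any $2^n$ leaves include a caterpillar of size $n$: take one leaf from the smaller side of their root, and continue on the larger side.

\subsection{Phylogeny problems}

A \emph{phylogeny formula} is a Boolean combination of formulas $x|yz$ and $x=y$. Let $\Phi$ be a finite set of phylogeny formulas. An instance of $\Phylo(\Phi)$ is a conjunction of formulas obtained from members of $\Phi$ by substituting variables. The question is whether some map from the variables to the leaves of some tree satisfies it.

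\begin{theorem}[Bodirsky, Jonsson, \& Pham~\cite{BJP}]\label{thm:complexity}
For every finite set $\Phi$ of phylogeny formulas, $\Phylo(\Phi)$ is in P or NP-complete.
\end{theorem}

\subsection{Phylogeny problems as CSPs}

The finite leaf structures have a Fra\"iss\'e limit $(\mL;C)$, the \emph{homogeneous binary branching C-relation} (see~\cite{AN,Book}, and~\cite{Hodges} for the model theory). It is the unique countable structure whose finite substructures are the leaf structures and in which every isomorphism between finite substructures extends to an automorphism. So every finite subset of $\mL$ carries a tree, and every way of adding new leaves to this tree is realised in $\mL$. Statements about $\yca$ refer to the tree of any finite set that contains the elements involved. For infinite sets, $X|Y$ means that this holds for all finite non-empty subsets.

We index tuples by finite sets. For $t\in\mL^V$, $R\subseteq\mL^V$, and $U\subseteq V$, we write $t(U)$ for the image of $U$, $t[U]$ for the restriction, and $R[U]$ for the projection. We write $t\cong t'$ if $t$ and $t'$ have the same labelled tree, that is, if they lie in the same orbit of $\Aut(\mL;C)$. There are finitely many orbits for each $V$, and $\Aut(\mL;C)$ is $2$-transitive.

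A \emph{reduct} of $(\mL;C)$ is a structure on $\mL$ whose relations are first-order definable in $(\mL;C)$, or equivalently definable by phylogeny formulas. Reducts are $\omega$-categorical. If $\Gamma$ has a finite signature, $\Csp(\Gamma)$ asks whether a given conjunction of atomic formulas is satisfiable in $\Gamma$. Thus $\Phylo(\Phi)$ is the CSP of the reduct whose relations are defined by the members of $\Phi$. These problems are in NP, since one can guess the tree.

We will use the following form of \emph{compactness}: a set of phylogeny formulas in variables $x_1,x_2,\dots$ is satisfiable in $\mL$ if all its finite subsets are. Indeed, apply K\"onig's lemma to the orbits of $n$-tuples that satisfy all the given formulas in $x_1,\dots,x_n$, and realise an infinite branch by homogeneity.

For $a\ne b$, the set $K(a,b):=\{x\in\mL : xa|b\}$ is called a \emph{cone}, and $K(b,a)$ is \emph{opposite} to it. We have $K(a,b)|K(b,a)$. Conversely,
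\begin{equation}\label{eq:cone}
\text{if $X|Y$, $a\in X$, and $b\in Y$, then $X\subseteq K(a,b)$ and $Y\subseteq K(b,a)$.}
\end{equation}
The two cones do not change if $a$ and $b$ are replaced by other elements of $K(a,b)$ and $K(b,a)$, respectively.

Each cone $K=K(a,b)$ is isomorphic to $(\mL;C)$. To see this, note that $K$ contains a copy of every tree. Moreover, an isomorphism between finite non-empty subsets of $K$ extends to an automorphism of $(\mL;C)$ that fixes $b$, and this automorphism maps $K$ onto $K$.

\section{The Universal-Algebraic Approach}\label{sect:algebraic}

This section lists the general results that we quote, states the border between the two cases, and introduces the property that will account for tractability. The book~\cite{Book} covers the background.

\subsection{Primitive Positive Definability and Polymorphisms}

A formula is \emph{primitive positive} (pp) if it is built from atomic formulas, including equalities, by conjunction and existential quantification. The set of relations with a pp-definition in $\Gamma$ is denoted by $\pp\Gamma$. A \emph{polymorphism} of $\Gamma$ is a homomorphism $\Gamma^n\to\Gamma$. The polymorphisms form the clone $\Pol(\Gamma)$, and the unary ones form $\End(\Gamma)$.

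\begin{theorem}[Bodirsky \& Ne\v{s}et\v{r}il~\cite{BN}]\label{thm:invpol}
If $\Gamma$ is countable and $\omega$-categorical, then a relation is in $\pp\Gamma$ if and only if all polymorphisms of $\Gamma$ preserve it.
\end{theorem}

In particular, for a reduct $\Gamma$, a tuple $t$, and a finite set $V\subseteq\mL^2$, the relations
\begin{equation}\label{eq:generated}
\{e(t): e\in\End(\Gamma)\}\qquad\text{and}\qquad P_V:=\{f[V] : f\in\Pol(\Gamma)\text{ binary}\}
\end{equation}
belong to $\pp\Gamma$.

\subsection{Model-Complete Cores and Hardness}

A countable $\omega$-categorical structure, possibly finite, is a \emph{model-complete core} if each of its endomorphisms agrees on each finite set with an automorphism. Two structures are \emph{homomorphically equivalent} if each has a homomorphism to the other. In this case they have the same CSP.

\begin{theorem}[Bodirsky~\cite{Cores}]\label{thm:core}
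Every countable $\omega$-categorical structure is homomorphically equivalent to a model-complete core, which is unique up to isomorphism.
\end{theorem}

Let $\NAE:=\{0,1\}^3\setminus\{(0,0,0),(1,1,1)\}$. The CSP of $(\{0,1\};\NAE)$ is NP-complete~\cite{Schaefer}. A \emph{pp-interpretation} of $(\{0,1\};\NAE)$ in a structure with domain $D$ is a partial surjection from some $D^d$ to $\{0,1\}$ under which the preimages of $\{0,1\}$, of equality, and of $\NAE$ are pp-definable. We call a structure \emph{hard} if there is such an interpretation in an expansion by finitely many constants.

A \emph{clone homomorphism} is a map between clones that respects arities, projections, and composition. Continuity refers to pointwise convergence, and $\mathbf 1$ is the clone of projections on $\{0,1\}$.

\begin{theorem}\label{thm:hard}
Let $\Delta$ be countable and $\omega$-categorical.
\begin{enumerate}
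\item \textup{(\cite{Cores,Book})} If $\Delta$ is a hard model-complete core with a finite signature, then $\Csp(\Delta)$ is NP-hard.
\item \textup{(Bodirsky \& Pinsker~\cite{Birkhoff})} If $(\{0,1\};\NAE)$ has a pp-interpretation in $\Delta$, then there is a continuous clone homomorphism from $\Pol(\Delta)$ to $\mathbf 1$.
\end{enumerate}
\end{theorem}

A binary polymorphism $f$ is \emph{symmetric modulo endomorphisms} if there are endomorphisms $e_1,e_2$ with $e_1(f(x,y))=e_2(f(y,x))$ for all $x,y$. The following sharper form of Theorem~\ref{thm:complexity} is proved in Section~\ref{sect:main}.

\begin{theorem}[Bodirsky, Jonsson, \& Pham~\cite{BJP}]\label{thm:border}
For a reduct $\Gamma$ of $(\mL;C)$ with a finite signature, $\Csp(\Gamma)$ is in P if the model-complete core of $\Gamma$ has a binary polymorphism that is symmetric modulo endomorphisms, and it is NP-complete otherwise.
\end{theorem}

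\subsection{Splits and Tameness}

A \emph{split} is an unordered pair of disjoint non-empty sets $U_0,U_1$ of indices, written $U_0|U_1$. A tuple $t$ \emph{satisfies} it if $t(U_0)|t(U_1)$. If $u\in\mL^V$ is injective, then each inner vertex of its tree gives a split, formed by the indices below its two children. We call these the \emph{node splits} of $u$. A tuple that satisfies all node splits of $u$ lies in the orbit of $u$.

A vector $s\in\{0,1\}^V$ is a \emph{split vector} of $t\in\mL^V$ if $s$ is constant or $t$ satisfies $s^{-1}(0)|s^{-1}(1)$. For $R\subseteq\mL^V$, let $S(R)$ be the set of all split vectors of tuples in $R$.

\begin{definition}
A reduct $\Gamma$ of $(\mL;C)$ is \emph{tame} if every non-empty $R\subseteq\mL^V$ in $\pp\Gamma$ has the following two properties.
\begin{itemize}
\item[T1.] $S(R)$ is a linear subspace of $\mathbb F_2^V$.
\item[T2.] If $u\in\mL^V$ is injective and each node split of $u$ is satisfied by some tuple of $R$, then $u\in R$.
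\end{itemize}
\end{definition}

The next two sections show that the model-complete core of every reduct has one element, is tame, or is hard.

\section{Toolbox}\label{sect:toolbox}

In Section~\ref{sect:preclass} we divide the reducts into four types. The degenerate type, in which only equalities matter, is treated in Section~\ref{sect:equality}.

\subsection{A Preclassification}\label{sect:preclass}

The following is the part of the classification in~\cite{BJP-reducts} that the dichotomy requires.

\begin{proposition}\label{prop:preclass}
Every reduct $\Gamma$ of $(\mL;C)$ satisfies one of the following.
\begin{enumerate}
\item $\Gamma$ has a constant endomorphism.
\item $\Gamma$ is a model-complete core and $C\in\pp\Gamma$.
\item $\Gamma$ is a model-complete core and $Q\in\pp\Gamma$.
\item The model-complete core of $\Gamma$ is a reduct of $(\mL;=)$ in which $\ne$ is pp-definable.
\end{enumerate}
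\end{proposition}

The proof needs two lemmas. In both, $\Gamma$ is a reduct \emph{all of whose endomorphisms are injective}. We write $t\to t'$ if some endomorphism of $\Gamma$ maps $t$ to $t'$. This relation is transitive and contains $\cong$.

\begin{lemma}\label{lem:caterpillar}
If some $e\in\End(\Gamma)$ violates $Q$, then $t\to x$ for every injective tuple $t$ and every caterpillar $x$ of the same length.
\end{lemma}

\begin{proof}
Call an injective tuple $t$ \emph{reversible} if $t\to t'$ implies $t'\to t$. (This is a finite version of the minimality used to construct cores; compare~\cite{MP-cores}.) There are reversible tuples of every length, because a preorder on finitely many orbits has a maximal element. Subtuples of reversible tuples, in any order, are reversible. Since long tuples contain long caterpillars, and all caterpillars of one length lie in one orbit, \emph{every caterpillar is reversible}.

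Next we define a colouring. There are distinct $a,b,c,d$ such that $ab{:}cd$ holds and is not preserved by $e$. After renaming them we have
\[ ab|c,\qquad ab|d,\qquad e(a)e(c){:}e(b)e(d). \]
By the definition of $Q$, one of the two pairs $\{e(a),e(c)\}$ and $\{e(b),e(d)\}$ has no member of the other pair below its $\yca$. Colour $p\in\mL$ red if $e(p)$ lies below this $\yca$, and blue otherwise. Then $a,c$ have one colour and $b,d$ have the other. Moreover,
\begin{equation}\label{eq:colour}
e(x,p)\cong e(x,q)\quad\text{if $p,q$ have one colour and all entries of $x$ have the other.}
\end{equation}
Indeed, if $p,q$ are red then $e(p)e(q)|e(x_i)$ for all $i$. If they are blue, then $e(x)|e(p)$ and $e(x)|e(q)$.

We now prove the lemma by induction on the length of $t$, the case of length one being trivial. Write the target caterpillar as $(x,z)$, where $x$ is a caterpillar and $x|z$. By induction, $t\to(x,y)$ for some element $y$ not in $x$. Let $X_1,\dots,X_m$ be the subtrees that branch off the path from $y$ to the root in the tree of $(x,y)$, from bottom to top. Each $X_j$ is a caterpillar.

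In the tree of $\{a,b,c,d\}$, attach $2m$ new leaves $p_1,\dots,p_{2m}$ one after the other along the edge above $\yca(a,b)$. Each cone $K(p_i,a)$ has infinitely many elements of some colour, and one colour serves for $m$ of these cones. An infinite set contains caterpillars of all sizes. So we can place copies of $X_1,\dots,X_m$, in this order and in this one colour, in these $m$ cones. The result is a monochromatic tuple $x'$ with
\[ (x',a)\cong(x',b)\cong(x,y)\qquad\text{and}\qquad (x',c)\cong(x',d)\cong(x,z). \]
Let $(p,q)$ be the one of the pairs $(a,c)$, $(b,d)$ whose colour differs from that of $x'$. By~\eqref{eq:colour} and the reversibility of the caterpillar $(x',q)$,
\[ t\to(x,y)\cong(x',p)\to e(x',p)\cong e(x',q)\to(x',q)\cong(x,z). \qedhere \]
\end{proof}

\begin{lemma}\label{lem:reroot}
Suppose that $\End(\Gamma)$ preserves $Q$ and that some $e\in\End(\Gamma)$ violates $C$. Then $t\to t'$ for all injective tuples $t,t'$ with the same unrooted tree.
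\end{lemma}

\begin{proof}
There are distinct $a,b,c$ with $a|bc$ and $e(a)e(b)|e(c)$. Choose $v'$ with $t'|v'$, and then choose $v$ such that $(t,v)$ and $(t',v')$ have the same unrooted tree. By $2$-transitivity we may move $(t,v)$ so that $v=c$ and $b$ is an entry of $t$ below the sibling of $v$. Then no entry $x$ of $t$ satisfies $b|xc$.

We claim that $e(x)$ lies below $\yca(e(a),e(b))$ for each entry $x$ of $t$. This is clear for $x\in\{a,b\}$. For other $x$ the quartet $ab{:}xc$ fails, as both $ab|c$ and $b|xc$ fail. So $e(a)e(b){:}e(x)e(c)$ fails. Since $e(a)e(b)|e(c)$ holds, $e(a)e(b)|e(x)$ fails, which is the claim.

It follows that $e(t)|e(v)$. Therefore, for all $i,j,k$,
\[ e(t_i)|e(t_j)e(t_k)\;\Leftrightarrow\; e(v)e(t_i){:}e(t_j)e(t_k)\;\Leftrightarrow\; v't'_i{:}t'_jt'_k\;\Leftrightarrow\; t'_i|t'_jt'_k , \]
and so $e(t)\cong t'$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:preclass}]
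Suppose that some endomorphism is not injective. By $2$-transitivity, every non-constant tuple can then be mapped to a tuple with fewer distinct entries. So every non-empty relation of $\Gamma$ contains the constant tuples, and item~1 holds. From now on all endomorphisms are injective. Let $C_d$ and $Q_d$ consist of the injective tuples in $C$ and $Q$. The two pp-formulas below are taken from~\cite{BJP}.

\emph{Case 1: $\End(\Gamma)$ preserves $C$.} Then $e(t)\cong t$ for all endomorphisms $e$ and tuples $t$. Hence $\Gamma$ is a model-complete core, and the orbit $C_d$ is in $\pp\Gamma$ by~\eqref{eq:generated}. The formula $\exists u\,(C_d(x,y,u)\wedge C_d(x,z,u))$ defines $x|yz$; a new sibling of $y$ serves as $u$. So item~2 holds.

\emph{Case 2: $\End(\Gamma)$ preserves $Q$ but not $C$.} By Lemma~\ref{lem:reroot}, injective tuples satisfy $t\to t'$ exactly if they have the same unrooted tree. So the finite restrictions of endomorphisms are closed under inverses. They therefore form a back-and-forth system, and $\Gamma$ is a model-complete core. Also $Q_d\in\pp\Gamma$ by~\eqref{eq:generated}. Finally, $xy{:}zw$ is equivalent to
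\[ \exists u,v \bigwedge_{p\in\{x,y\},\;q\in\{z,w\}} Q_d(u,p,v,q). \]
For one direction, let $u$ and $v$ be new siblings of $x$ and $z$. For the other, the paths from $u$ to $x$ and $y$ cover the path from $x$ to $y$, and likewise for $v,z,w$. So item~3 holds.

\emph{Case 3: some endomorphism violates $Q$.} Let $\Delta$ be obtained by closing each relation of $\Gamma$ under all permutations of $\mL$. This is a reduct of $(\mL;=)$, and the identity is a homomorphism $\Gamma\to\Delta$. Choose $x_1,x_2,\ldots\in\mL$ with $x_1\dots x_{i-1}|x_i$ for all $i\geq 2$. By Lemma~\ref{lem:caterpillar}, any injection $h\colon\mL\to\{x_1,x_2,\dots\}$ is a homomorphism $\Delta\to\Gamma$. Every $e\in\End(\Delta)$ is injective, because $h\circ e\in\End(\Gamma)$. As all permutations are automorphisms of $\Delta$, it is a model-complete core, and $\ne$ is in $\pp\Delta$ by~\eqref{eq:generated}. So item~4 holds.
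\end{proof}

\subsection{Equality Constraint Satisfaction Problems}\label{sect:equality}

The reducts of $(\mL;=)$ were classified by Bodirsky \& K\'ara~\cite{BK}. We include a direct proof of what we need. Its case distinction and the relation $M$ appear in Bodirsky, Jonsson, \& von Oertzen~\cite{BJO}.

\begin{proposition}\label{prop:equality}
A reduct $\Delta$ of $(\mL;=)$ in which $\ne$ is pp-definable is tame or hard.
\end{proposition}

\begin{proof}
Suppose first that in every $R\in\pp\Delta$, any two disequalities $x_i\ne x_j$ and $x_k\ne x_l$ that can be satisfied separately can be satisfied together. Let $R\in\pp\Delta$ be non-empty. Imposing the satisfiable disequalities one at a time, we find $t\in R$ that satisfies all of them. Recall that $R$ contains all tuples with the same equalities as $t$. So $S(R)$ consists of the vectors $s$ with $s_i=s_j$ whenever $t_i=t_j$, which gives T1. Under the hypothesis of T2 the tuple $t$ is injective, so $R$ contains all injective tuples. Hence $\Delta$ is tame.

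Otherwise there is a $4$-ary $R\in\pp\Delta$ that implies $x_1=x_2\vee x_3=x_4$ and contains tuples $t,r$ with $t_1\ne t_2$ and $r_3\ne r_4$. Then $t_3=t_4$ and $r_1=r_2$. After swapping coordinates within the two pairs if necessary, $t_1\ne t_3$ and $r_1\ne r_4$. We claim that
\[ M(x,y,z)\;:\Leftrightarrow\; y\ne z\wedge\exists p,p',q\,\big(R(x,y,p,q)\wedge R(x,z,p',q)\wedge p\ne p'\big) \]
says that $y\ne z$ and $x\in\{y,z\}$. If $x\notin\{y,z\}$, then $p=q=p'$ is forced and the formula fails. If $x=y\ne z$, choose $q$ so that $(x,z,q,q)$ has the same equalities as $t$. Then $q\ne x$, so we can choose $p$ such that $(x,x,p,q)$ has the same equalities as $r$, and we put $p':=q$. The case $x=z\ne y$ is symmetric.

Take distinct constants $a,b,c$. The formula $M(x,a,b)$ defines $\{a,b\}$. For $x,y,z\in\{a,b\}$, the formula
\[ \exists u,v\,\big(M(v,y,c)\wedge M(u,x,v)\wedge u\ne c\wedge u\ne z\big) \]
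says that some $u\in\{x,y\}$ differs from $z$. This is $\NAE$, so $\Delta$ is hard.
\end{proof}

\section{Templates with Triples or Quartets}\label{sect:rooted}

Sections~\ref{sect:affine} and~\ref{sect:helly} prove the following proposition. Section~\ref{sect:quartets} deduces from it that the quartet relation always causes hardness.

\begin{proposition}\label{prop:rooted}
Let $\Gamma$ be a reduct of $(\mL;C)$ with $C\in\pp\Gamma$. If $\Gamma$ is not tame, then $\Gamma$ is hard and $N\in\pp\Gamma$.
\end{proposition}

Until the end of its proof, $\Gamma$ is a reduct with $C\in\pp\Gamma$. Every polymorphism $f$ of $\Gamma$ preserves $C$, and hence
\begin{equation}\label{eq:product}
X_1|Y_1,\ \dots,\ X_n|Y_n\quad\text{implies}\quad f(X_1\times\dots\times X_n)\,\big|\,f(Y_1\times\dots\times Y_n).
\end{equation}

\subsection{Affine Splits}\label{sect:affine}

Fix distinct $a_0,a_1\in\mL$, and put $A_0:=K(a_0,a_1)$ and $A_1:=K(a_1,a_0)$. For $s\in\{0,1\}^n$, let $a_s:=(a_{s_1},\dots,a_{s_n})$ and $A_s:=A_{s_1}\times\dots\times A_{s_n}$, and let $\bar s$ be the complement of $s$. A tuple has the split vector $s$ if and only if an automorphism of $(\mL;C)$ moves it into $A_s$.

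\begin{lemma}\label{lem:trace}
For every $n$-ary $f\in\Pol(\Gamma)$ there are opposite cones $B_0,B_1$ and a non-constant function $\hat f\colon\{0,1\}^n\to\{0,1\}$ such that $f(A_s)\subseteq B_{\hat f(s)}$ for all $s$. The function $\hat f$ preserves $S(R)$ for every $R\in\pp\Gamma$.
\end{lemma}

\begin{proof}
By~\eqref{eq:product}, the finite set $Z:=f(\{a_0,a_1\}^n)$ has at least two elements. Let $B_0,B_1$ be the opposite cones that contain the two sides of the root of $Z$, and define $\hat f$ by $f(a_s)\in B_{\hat f(s)}$. For $x\in A_s$ we have $f(x)f(a_s)|f(a_{\bar s})$ by~\eqref{eq:product}. So $\yca(f(x),f(a_s))$ lies strictly below $\yca(Z)$, and $f(x)\in B_{\hat f(s)}$.

Given $s^1,\dots,s^n\in S(R)$, choose $t^j\in R\cap A_{s^j}$. Then $f(t^1,\dots,t^n)\in R$ has the split vector $\hat f(s^1,\dots,s^n)$.
\end{proof}

We call $\hat f$ the \emph{trace} of $f$. Exchanging the names of $B_0$ and $B_1$ negates it.

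\begin{lemma}\label{lem:unary}
If every trace depends on only one argument, then $\Gamma$ is hard and $N\in\pp\Gamma$.
\end{lemma}

\begin{proof}
For each $f\in\Pol(\Gamma)$ there is an index $i$ such that, with suitable names for the cones, $f(A_s)\subseteq B_{s_i}$ for all $s$. If $f$ also preserves the constants $a_0$ and $a_1$, then $a_0\in B_0$ and $a_1\in B_1$, so $B_0=A_0$ and $B_1=A_1$. Consider the map that sends $A_0$ to $0$ and $A_1$ to $1$. We have shown that $\Pol(\Gamma,a_0,a_1)$ preserves the preimage of every Boolean relation under this map. By Theorem~\ref{thm:invpol}, $\Gamma$ is hard.

Up to $\cong$, the tuples of $N$ are those of the form $(a_0,x,a_1)$ with $x\in A_0\cup A_1$. A polymorphism maps tuples of this form into $B_0\times(B_0\cup B_1)\times B_1\subseteq N$. Since we may compose a polymorphism with an automorphism in each argument, all polymorphisms preserve $N$. So $N\in\pp\Gamma$.
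\end{proof}

\begin{lemma}\label{lem:affine}
If some trace depends on at least two arguments, then T1 holds, and there is a binary $g\in\Pol(\Gamma)$ with
\begin{equation}\label{eq:g}
g(A_0\times A_0)\,\big|\,g(A_0\times A_1)\qquad\text{and}\qquad g(A_0\times A_0)\,\big|\,g(A_1\times A_0).
\end{equation}
\end{lemma}

\begin{proof}
For non-empty $R\in\pp\Gamma$, the set $S(R)$ is preserved by this trace, by both constants, and by negation. These functions generate addition, by a classical argument (see Post~\cite{Post}). Write the trace as a multilinear polynomial over $\mathbb F_2$. If it has degree one, substituting constants gives $x+y+\gamma$. Otherwise take a minimal monomial of degree at least two, keep two of its variables, set its other variables to $1$, and set all remaining variables to $0$. This gives $(x+\alpha)(y+\beta)+\gamma$, which together with negation generates all Boolean functions. So T1 holds.

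Now take $V=\{a_0,a_1\}^2$ in~\eqref{eq:generated}. The two projections show that $S(P_V)$ contains the vectors $(a_i,a_j)\mapsto i$ and $(a_i,a_j)\mapsto j$. So it contains their sum. This means that some binary polymorphism $g$ has the trace $x+y$, and~\eqref{eq:g} follows from Lemma~\ref{lem:trace}.
\end{proof}

\subsection{Combining Splits}\label{sect:helly}

In this part, $g$ is a binary polymorphism of $\Gamma$ that satisfies~\eqref{eq:g}. Note that $(x,y)\mapsto g(y,x)$ satisfies~\eqref{eq:g} as well.

\begin{lemma}\label{lem:side}
If $X,Y\subseteq\mL$ are finite and $X|Y$, then $g(X\times Y)|g(Y\times Y)$ or $g(Y\times X)|g(Y\times Y)$.
\end{lemma}

\begin{proof}
Attach a new leaf $z$ to the edge above $\yca(Y)$ and put $Y':=Y\cup\{z\}$. Then $z|Y$ and $X|Y'$. Let
\[ p:=\yca(g(X\times Y')),\qquad q:=\yca(g(Y'\times X)),\qquad w:=\yca(g(Y\times Y)). \]
By~\eqref{eq:product}, $p$ and $q$ are incomparable, so they do not both lie above $w$. Again by~\eqref{eq:product}, we have $g(X\times\{z\})|g(Y\times Y)$ and $g(\{z\}\times X)|g(Y\times Y)$, so neither $p$ nor $q$ lies below $w$. Thus one of them is incomparable with $w$.
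\end{proof}

\begin{lemma}\label{lem:two}
Let $R\in\pp\Gamma$, let $t\in R$ satisfy $W_0|W_1$, and let $r\in R$ satisfy $U_0|U_1$. Put $W:=W_0\cup W_1$ and $U:=U_0\cup U_1$. Suppose that
\begin{itemize}
\item[(a)] $U\subseteq W_0$, or
\item[(b)] both $t$ and $r$ satisfy $U|W$.
\end{itemize}
Then some tuple of $R$ satisfies both $W_0|W_1$ and $U_0|U_1$.
\end{lemma}

\begin{proof}
We first move $t$ and $r$, by two separate automorphisms of $(\mL;C)$, so that
\begin{equation}\label{eq:position}
t(W_1)\;\big|\;t(W_0)\cup r(W)\qquad\text{and}\qquad r(U_1)\;\big|\;r(U_0)\cup t(U).
\end{equation}
By homogeneity it suffices to exhibit a tree with copies of $t[U\cup W]$ and $r[U\cup W]$ in this position. Write $[T,T']$ for the tree whose root has the subtrees $T$ and $T'$. In case~(a), take the tree of $r(W)$ and replace one leaf $\ell\in r(U_0)$ by $[\ell,t(W_0)]$. If $T$ is the result, then $[T,t(W_1)]$ is as required. In case~(b), take
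\[ \Big[\ \big[\,[r(U_0),t(U)],\,r(U_1)\,\big]\,,\ \big[\,[t(W_0),r(W)],\,t(W_1)\,\big]\ \Big]. \]

Next, move both tuples by one automorphism so that $a_0\in r(U_0)$ and $a_1\in r(U_1)$. By~\eqref{eq:cone} and~\eqref{eq:position}, we have $r(U_0)\cup t(U)\subseteq A_0$ and $r(U_1)\subseteq A_1$. Let $X:=t(W_1)$ and $Y:=t(W_0)\cup r(W)$. By Lemma~\ref{lem:side} we may assume that $g(X\times Y)|g(Y\times Y)$, after exchanging the arguments of $g$ if necessary. The tuple $q:=g(t,r)\in R$ has
\[ q(W_0)\subseteq g(Y\times Y),\quad q(W_1)\subseteq g(X\times Y),\quad q(U_0)\subseteq g(A_0\times A_0),\quad q(U_1)\subseteq g(A_0\times A_1), \]
so it satisfies both splits.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:rooted}]
By Lemmas~\ref{lem:unary} and~\ref{lem:affine}, it remains to derive T2 from the existence of $g$. Let $R$ and $u$ be as in T2; the case $|V|=1$ is trivial. List the inner vertices $v_1,\dots,v_m$ of the tree of $u$ so that ancestors come first, and let $\sigma_j$ be the node split at $v_j$. Let $R_j$ be the set of tuples in $R$ that satisfy $\sigma_1,\dots,\sigma_j$. Since $C\in\pp\Gamma$, we have $R_j\in\pp\Gamma$. We show by induction on $j$ that
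\begin{center}
for every $k>j$, some tuple of $R_j$ satisfies $\sigma_k$.
\end{center}
For $j=0$ this is the hypothesis of T2. For $k>j\ge1$, induction gives $t,r\in R_{j-1}$ that satisfy $\sigma_j$ and $\sigma_k$, respectively. If $v_k$ lies below $v_j$, then (a) of Lemma~\ref{lem:two} holds, with suitable names for the sides of $\sigma_j$. Otherwise $v_j$ and $v_k$ are incomparable, and their lowest common ancestor is some $v_i$ with $i<j$. Both $t$ and $r$ satisfy $\sigma_i$, so (b) holds. In either case Lemma~\ref{lem:two}, applied to $R_{j-1}$, gives a tuple of $R_j$ that satisfies $\sigma_k$.

Taking $j=m-1$, we see that some tuple of $R$ satisfies all node splits of $u$. Hence $u\in R$.
\end{proof}

\subsection{Quartets}\label{sect:quartets}

\begin{corollary}\label{cor:quartet}
Every reduct $\Gamma$ of $(\mL;C)$ with $Q\in\pp\Gamma$ is hard.
\end{corollary}

\begin{proof}
The set $S(Q)$ contains $(1,0,0,0)$ and $(0,0,1,0)$ but not their sum. So $(\mL;C,Q)$ is not tame, and it is hard by Proposition~\ref{prop:rooted}. Choose distinct constants $a,b,c$ with $ab|c$. The formula $xa{:}bc$ defines the cone $K:=K(a,b)$, and on $K$ the formula $bx{:}yz$ defines $x|yz$. Hence the domain and the relations of $(K;C,Q)$ are pp-definable in $(\Gamma,a,b,c)$. As $(K;C,Q)$ is isomorphic to $(\mL;C,Q)$, it follows that $\Gamma$ is hard.
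\end{proof}

\section{Tame Templates}\label{sect:tame}

By T2, a solution can be built from the root downwards without ever revising a choice. We use this twice: first for the algorithm, and then for the symmetric polymorphism.

\subsection{Testing Satisfiability}

\begin{proposition}\label{prop:algorithm}
If $\Gamma$ is tame and has a finite signature, then $\Csp(\Gamma)$ is in P.
\end{proposition}

\begin{proof}
Let $V$ be the set of variables of an instance. We regard each constraint as a relation $R\subseteq\mL^W$ on the set $W$ of its variables. Then $R\in\pp\Gamma$, and up to renaming only finitely many such relations occur. So we can store linear equations for the spaces $S(R[U])$ in a fixed table.

Reject if some constraint is empty. Otherwise run the following procedure on $U:=V$. If $|U|=1$, return a leaf. If $|U|\ge2$, use Gaussian elimination to look for a non-constant $s\in\mathbb F_2^U$ such that
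\[ s[U\cap W]\in S(R[U\cap W])\quad\text{for every constraint $R\subseteq\mL^W$ with $U\cap W\ne\emptyset$.} \]
If there is one, run the procedure on $s^{-1}(0)$ and on $s^{-1}(1)$, and join the two resulting trees at a new root. If there is none, identify all variables of $U$ and restart the whole algorithm on the smaller instance. Accept if a tree on all variables is returned.

A solution that is not constant on $U$ has a non-constant split vector on $U$, and this vector solves the linear system. So the identifications preserve satisfiability, and rejection is correct. Suppose that a tree is returned, and let $u\in\mL^V$ realise it. For a constraint $R\subseteq\mL^W$, each node split of $u[W]$ is the restriction to $W$ of a node split of $u$. By the choice of the vectors $s$, some tuple of $R$ satisfies it. So $u[W]\in R$ by T2, and $u$ is a solution. There are at most $|V|$ runs, and each solves at most $|V|$ linear systems.
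\end{proof}

\subsection{Symmetry Modulo Endomorphisms}

\begin{proposition}\label{prop:symmetric}
Every tame reduct $\Gamma$ has a binary polymorphism that is symmetric modulo endomorphisms.
\end{proposition}

\begin{proof}
Let $\tau(x,y):=(y,x)$, let $F\subseteq\mL$ be finite and non-empty, and let $V:=F^2$. Call a split \emph{admissible} if some tuple of the relation $P_V$ from~\eqref{eq:generated} satisfies it. Call a tree on a subset of $V$ admissible if all its node splits are. Exchanging the arguments of a polymorphism gives a polymorphism, so $\tau$ preserves admissibility.

Let $U\subseteq V$ with $|U|\ge2$. One of the two projections is not constant on $U$, so the space $S(P_V[U])$ has dimension $d\ge2$. The admissible splits with union $U$ correspond to the complementary pairs of non-constant vectors in this space. Their number is $2^{d-1}-1$, which is \emph{odd}. In particular there is one, and by induction every non-empty subset of $V$ carries an admissible tree.

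We claim that every non-empty $\tau$-invariant $U\subseteq V$ carries a $\tau$-invariant admissible tree. This is clear if $|U|=1$. Otherwise the involution $\tau$ acts on the odd number of admissible splits with union $U$, and so it fixes one, say $U_0|U_1$. If $\tau$ fixes both sides, apply induction to them. If it exchanges them, join any admissible tree on $U_0$ with its image under $\tau$.

Take $U=V$. By T2 there is a binary polymorphism $f$ with $f[V]\cong(f\circ\tau)[V]$.

We finish with a standard compactness argument (compare~\cite{BPP,BJP}). Regard the values $f(x,y)$ as variables. A set of phylogeny formulas expresses that $f$ is a polymorphism and that $f[F^2]\cong(f\circ\tau)[F^2]$ for all finite $F$. We have shown that its finite subsets are satisfiable, so one $f$ works for all $F$. Fix this $f$, and regard the values $e_1(x)$ and $e_2(x)$ as variables. We require that $e_1$ and $e_2$ are self-embeddings of $(\mL;C)$ and that $e_1(f(x,y))=e_2(f(y,x))$ for all $x,y$. Finitely many of these requirements are met by an automorphism and the identity, so all of them can be met. Self-embeddings of $(\mL;C)$ preserve phylogeny formulas, and hence $e_1,e_2\in\End(\Gamma)$.
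\end{proof}

\section{Main Results}\label{sect:main}

We now derive the algebraic dichotomy, which holds for arbitrary signatures, and then the complexity dichotomy. Both come from the following summary of Sections~\ref{sect:toolbox} and~\ref{sect:rooted}.

\begin{proposition}\label{prop:summary}
The model-complete core of a reduct of $(\mL;C)$ has one element, or is a tame reduct of $(\mL;C)$, or is hard.
\end{proposition}

\begin{proof}
In item~1 of Proposition~\ref{prop:preclass} the core has one element. For items~2, 3, and~4, apply Proposition~\ref{prop:rooted}, Corollary~\ref{cor:quartet}, and Proposition~\ref{prop:equality}, respectively.
\end{proof}

\subsection{Algebraic-Topological Dichotomy}

\begin{theorem}[Bodirsky, Jonsson, \& Pham~\cite{BJP}]\label{thm:main}
For the model-complete core $\Delta$ of a reduct of $(\mL;C)$, the following are equivalent.
\begin{enumerate}
\item $\Delta$ has a binary polymorphism that is symmetric modulo endomorphisms.
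\item For no finite tuple $a$ is there a clone homomorphism $\Pol(\Delta,a)\to\mathbf 1$.
\item For no finite tuple $a$ is there a continuous clone homomorphism $\Pol(\Delta,a)\to\mathbf 1$.
\item $\Delta$ is not hard.
\end{enumerate}
\end{theorem}

\begin{proof}
$1\Rightarrow2$. This is the usual argument, as in~\cite{BJP}. Let $e_1(f(x,y))=e_2(f(y,x))$. Since $\Delta$ is a model-complete core, there are automorphisms $\alpha,\beta$ with $\beta f(a,a)=a$ and $\alpha e_1f(a,a)=a$. The operations $\beta f$, $\alpha e_1\beta^{-1}$, and $\alpha e_2\beta^{-1}$ lie in $\Pol(\Delta,a)$ and satisfy the same identity. Projections on $\{0,1\}$ do not satisfy it.

$2\Rightarrow3$ is trivial, and $3\Rightarrow4$ is Theorem~\ref{thm:hard}(2).

$4\Rightarrow1$. By Proposition~\ref{prop:summary}, $\Delta$ has one element or is tame. The first case is trivial, and the second is Proposition~\ref{prop:symmetric}.
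\end{proof}

The finer description in~\cite{BJP} of the templates that define $C$ also follows. For a subspace $B\subseteq\mathbb F_2^k$ that contains $(1,\dots,1)$, let $\phi_B(z_1,\dots,z_k)$ say that all split vectors of $(z_1,\dots,z_k)$ lie in $B$. A relation is \emph{affine Horn} if it is defined by a conjunction of clauses, each of which is a disjunction of disequalities and at most one formula $\phi_B$.

\begin{corollary}\label{cor:horn}
A reduct $\Gamma$ of $(\mL;C)$ with $C\in\pp\Gamma$ is a model-complete core, and the following are equivalent.
\begin{itemize}
\item[(i)] $\Gamma$ satisfies the conditions of Theorem~\ref{thm:main}.
\item[(ii)] $\Gamma$ is tame.
\item[(iii)] Every relation in $\pp\Gamma$ is affine Horn.
\item[(iv)] $N\notin\pp\Gamma$.
\end{itemize}
\end{corollary}

\begin{proof}
Endomorphisms of $\Gamma$ preserve $C$, and so they are injective, since $x\ne y$ is equivalent to $x|yy$. The first statement is thus Case~1 in the proof of Proposition~\ref{prop:preclass}. Proposition~\ref{prop:rooted} gives (i)$\Rightarrow$(ii) and (iv)$\Rightarrow$(ii), and Proposition~\ref{prop:symmetric} gives (ii)$\Rightarrow$(i).

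(ii)$\Rightarrow$(iii). Let $R\subseteq\mL^V$ be in $\pp\Gamma$. For an equivalence relation $E$ on $V$, let $R_E$ consist of the tuples of $R$ that are constant on each class. For all $E$ and all non-empty $U\subseteq V$, the tuples of $R$ satisfy the clause
\[ \bigvee_{(i,j)\in E}x_i\ne x_j\ \vee\ \phi_{S(R_E[U])}(x[U]), \]
where the last disjunct is omitted if $R_E$ is empty. Conversely, let $u$ satisfy all these clauses. Let $E:=\{(i,j):u_i=u_j\}$, and let $T$ contain one index from each class. Then $R_E$ is non-empty, and T2 gives $u[T]\in R_E[T]$. So $u\in R$.

(iii)$\Rightarrow$(iv). Consider a clause in $x,y,z$ that holds on $N$. If it contains a disequality between different variables, or its formula $\phi_B$ involves at most two variables, then it holds on all injective triples. Otherwise $B$ contains the vectors induced by $(0,0,1)$ and $(1,0,0)$, and hence their sum. In both cases the clause holds for distinct $x,y,z$ with $xz|y$. So $N$ is not affine Horn.
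\end{proof}

\begin{remark}
Two more equivalent conditions are given in~\cite[Section~8]{BJP}, in terms of auxiliary notions that we have not needed. Both are recovered at once. Freeness and separation each ask for a tuple $u\in R$ assembled from two given tuples $t,t'\in R$. In both cases $t$ and $t'$ satisfy the equalities of $u$, and each node split of $u$ is satisfied by $t$ or by $t'$. So $u\in R$ if $\Gamma$ is tame, by T2 for $R_E[T]$ as above. Likewise, each node split of $\tx[F^2]$ is given by a split vector of a projection or by a sum of two such vectors. So T1 and T2 show that $\tx[F^2]\in P_{F^2}$ for all finite $F$, that is, $\tx\in\Pol(\Gamma)$. For the converses, $S(N)$ is not affine, and the trace of $\tx$ is $x+y$.
\end{remark}

\subsection{Complexity Dichotomy}

\begin{proof}[Proof of Theorems~\ref{thm:complexity} and~\ref{thm:border}]
Let $\Gamma$ be a reduct with a finite signature and let $\Delta$ be its model-complete core. Then $\Csp(\Gamma)=\Csp(\Delta)$, and this problem is in NP. Suppose that $\Delta$ has a binary polymorphism that is symmetric modulo endomorphisms. By Theorem~\ref{thm:main} and Proposition~\ref{prop:summary}, $\Delta$ has one element or is tame. So the problem is trivial, or it is in P by Proposition~\ref{prop:algorithm}. If there is no such polymorphism, then $\Delta$ is hard by Theorem~\ref{thm:main}, and the problem is NP-complete by Theorem~\ref{thm:hard}(1). This proves Theorem~\ref{thm:border}. Theorem~\ref{thm:complexity} follows, since every $\Phylo(\Phi)$ is the CSP of such a reduct.
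\end{proof}

\end{document}
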